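# An explicit square-summable sequence whose SU(1,1) nonlinear Fourier transform diverges everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov proved that both entries of the SU(1,1) nonlinear Fourier transform of an $\ell^2$ sequence can diverge at every point of the unit circle. We give a short elementary proof, with the sequence given by a formula. The proof diagonalizes one $2\times2$ matrix and sums a harmonic series.

## 1. Introduction

Let $\mathbb T$ be the unit circle. For $|u|<1$ put
$$
M(u)=\frac1{\sqrt{1-|u|^2}}\begin{pmatrix}1&\bar u\\ u&1\end{pmatrix}.
$$
Let $F=(F_n)_{n\in\mathbb Z}$ satisfy $|F_n|<1$ and vanish for $n<0$. Its truncated nonlinear Fourier transform is
$$
\begin{pmatrix}a_n(z)\\ b_n(z)\end{pmatrix}
=M(F_nz^n)\cdots M(F_1z)\,M(F_0)\begin{pmatrix}1\\0\end{pmatrix},\qquad z\in\mathbb T .
$$
In the notation of [2], $a_n=\mathfrak a(\cdot,F^{\langle n\rangle})$ and $b_n=\mathfrak b(\cdot,F^{\langle n\rangle})$.

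### Known results

The sequences $a_n,b_n$ converge almost everywhere if $F\in\ell^p$ with $p<2$, or if $\sum_{n\ge1}|F_n|^2\log^2n<\infty$; see [2, §§1, 3] for references. The strong nonlinear Carleson conjecture asserted the same for every $F\in\ell^2$. Denisov disproved it, first on the real line [1]. He then showed that, for some $F\in\ell^2$, both $a_n(z)$ and $b_n(z)$ diverge at every $z\in\mathbb T$ [2, Theorem 1.1].

His proof is the only one I know of. It obtains its building blocks from the inverse nonlinear Fourier transform, and estimates them using a Wiener algebra bound for that inverse and the nonlinear Plancherel identity. It computes phases with outer functions and the Hilbert transform. The blocks are then glued in two inductive stages, using gaps chosen through iterated limits.

### What is new

We prove Denisov's theorem in full without any of these tools, and with an explicit sequence.

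**Theorem 1.** *For $k\ge7$ let $\delta_k=2^{-k}$ and $m_k=2^{5^k}$. Put $F_0=3/5$,*
$$
F_n=\frac{\delta_k}{m_k}\exp\Big(\frac{\pi i n^2}{m_k^2}\Big)\qquad\text{for } m_k^2<n\le 3m_k^2,
$$
*and $F_n=0$ for all other $n\in\mathbb Z$. Then $F\in\ell^2(\mathbb Z)$, and for every $z\in\mathbb T$ neither $a_n(z)$ nor $b_n(z)$ has a limit.*

Section 2 is the complete proof, and it quotes no outside result. Section 3 is not needed for Theorem 1. It recovers the results of [2] on orthogonal polynomials and on the real line. It also shows that divergence persists under any weight of size $o(\log n)$.

### Sources of the ideas

Three features are taken from [2]: divergence is caused by a phase that grows logarithmically, the blocks have summable strengths, and a coefficient at the origin transfers the divergence to $b_n$.

Muscalu, Tao and Thiele [4] used a chirp made of wave packets to produce a logarithmic divergence in the multilinear expansion of the transform. They also sketched why the transfer matrices of their packets are nearly diagonal rotations. Here we use an exact quadratic phase with constant amplitude, which makes expansions unnecessary.

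Diagonalizing a slowly varying system is a classical device that goes back to Levinson [3]. Estimating the terms near a stationary point trivially is the idea of van der Corput's second derivative test.

## 2. Proof of Theorem 1

The blocks $m_k^2<n\le3m_k^2$ are disjoint, and the $k$-th contributes $2\delta_k^2$ to $\sum|F_n|^2$. So $F\in\ell^2$. We show that the matrix product stays close to a diagonal rotation whose angle is unbounded.

### Notation

Put
$$
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad D(t)=e^{itJ},\qquad P(y)=e^{yK/2}.
$$
The matrix $K$ is Hermitian, $K^2=I$, and $JK=-KJ$.

Write $X\approx_v U$ if $U$ is unitary and $\|X-U\|\le e^v-1$ in operator norm. We call $v$ the *cost*. Costs add under multiplication:
$$
X\approx_vU,\quad Y\approx_wV\quad\Longrightarrow\quad XY\approx_{v+w}UV. \tag{1}
$$
Indeed, $\|XY-UV\|\le\|X\|\,\|Y-V\|+\|X-U\|\le e^v(e^w-1)+e^v-1$.

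We will use that $P(y)\approx_{|y|/2}I$, and that $\operatorname{artanh}s\le2s$ for $0\le s\le\frac12$.

### Step 1. One matrix

For $0<\varepsilon\le\frac12$ and $t\in\mathbb R$, let $\rho=\sqrt{1-\varepsilon^2}$ and
$$
A(t)=D(t/2)M(\varepsilon)D(t/2)=\frac1\rho\begin{pmatrix}e^{it}&\varepsilon\\ \varepsilon&e^{-it}\end{pmatrix}.
$$
The Hermitian matrix $M(\varepsilon)$ has eigenvalues $e^{\pm\operatorname{artanh}\varepsilon}$. Hence, for all $t$,
$$
A(t)\approx_{2\varepsilon}D(t). \tag{2}
$$

**Lemma.** *Suppose $|\sin t|>\varepsilon$. Put $y=\operatorname{artanh}(\varepsilon/\sin t)$ and $\kappa=1/\cosh y\in(0,1]$. Then*
$$
A(t)=P(y)\,D(t-\phi)\,P(-y),\qquad\text{where}\quad \phi=\arcsin\frac{\varepsilon^2\cot t}{\rho(1+\kappa)}. \tag{3}
$$

*Proof.* Let $s=\sin t$. Since $e^{-yK}=I\cosh y-K\sinh y$ and $\tanh y=\varepsilon/s$,
$$
\begin{pmatrix}is&\varepsilon\\ \varepsilon&-is\end{pmatrix}=iJ(sI-\varepsilon K)=i\kappa s\,Je^{-yK}=P(y)\,(i\kappa sJ)\,P(-y). \tag{4}
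$$
Adding $I\cos t$ gives $\rho A(t)=P(y)\operatorname{diag}(\zeta,\bar\zeta)P(-y)$, where $\zeta=\cos t+i\kappa\sin t$. Since $(1-\kappa^2)\sin^2t=\varepsilon^2$, we have $|\zeta|=\rho$ and
$$
e^{it}\bar\zeta=\cos^2t+\kappa\sin^2t+i\,\frac{\varepsilon^2\cot t}{1+\kappa}.
$$
The real part is positive, so this number equals $\rho e^{i\phi}$. Thus $\zeta=\rho e^{i(t-\phi)}$. ∎

### Step 2. Each block stays close to a rotation

Fix $z\in\mathbb T$ and a block $k$. Write $\delta=\delta_k$, $m=m_k$, $N=m^2$ and $\varepsilon=\delta/m$. Choose the real number $x\in[N,2N)$ with $z=e^{-2\pi ix/N}$, and put
$$
\tau_n=\frac{\pi}{2N}\big(n(n+1)-(2n+1)x\big),\qquad t_n=\tau_n-\tau_{n-1}=\frac{\pi(n-x)}N .
$$
For $N<n\le3N$ we have $F_nz^n=\varepsilon e^{i(\tau_n+\tau_{n-1})}$. Comparing entries gives
$$
M(F_nz^n)=D(-\tau_n)\,A(t_n)\,D(\tau_{n-1}). \tag{5}
$$

Call $n$ *resonant* if $\operatorname{dist}(n-x,N\mathbb Z)<m$. The block has at most $4m$ resonant indices. For each $n$ in the block, write $A(t_n)=P(y_n)B_nP(-y_n)$ as follows.

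* If $n$ is not resonant, then $|\sin t_n|\ge\sin(\pi/m)\ge2/m$. Take $y_n$ and $\phi_n$ from the Lemma. Then $B_n=D(t_n-\phi_n)$ and $|y_n|\le\operatorname{artanh}(\delta/2)\le\delta$.
* If $n$ is resonant, take $y_n=\phi_n=0$. Then $B_n=A(t_n)\approx_{2\varepsilon}D(t_n-\phi_n)$ by (2).

We have $y_n=g(t_n)$, where $g(t)=\operatorname{artanh}(\varepsilon/\sin t)$ if $\operatorname{dist}(t,\pi\mathbb Z)\ge\pi/m$, and $g(t)=0$ otherwise. On $[0,\pi]$ the function $g$ jumps up, decreases, increases and jumps down, always staying in $[0,\delta]$. Its variation there is therefore at most $4\delta$. Also $g(t+\pi)=-g(t)$, and the $t_n$ increase within an interval of length $2\pi$. So the $y_n$ have total variation at most $8\delta$ over the block.

By (5), for $N<n\le3N$ the product $M(F_nz^n)\cdots M(F_{N+1}z^{N+1})$ equals
$$
D(-\tau_n)\,P(y_n)\,B_n\,P(y_{n-1}-y_n)\,B_{n-1}\cdots B_{N+1}\,P(-y_{N+1})\,D(\tau_N).
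$$
Replacing every $P$ by $I$ costs at most $\frac12(\delta+8\delta+\delta)=5\delta$. Replacing every $B_j$ by $D(t_j-\phi_j)$ costs at most $4m\cdot2\varepsilon=8\delta$. Since $t_{N+1}+\dots+t_n=\tau_n-\tau_N$, rule (1) gives
$$
M(F_nz^n)\cdots M(F_{N+1}z^{N+1})\approx_{13\delta}D(-\phi_{N+1}-\dots-\phi_n). \tag{6}
$$

### Step 3. The angle moves far

Consider the consecutive indices $n$ with $m\le n-x\le N/4$. They lie in the block and are not resonant. For them $0<t_n\le\pi/4$, so $\tan t_n\le4t_n/\pi$. By (3),
$$
\phi_n\ge\frac{\varepsilon^2}2\cot t_n\ge\frac{\delta^2}{8(n-x)}.
$$
Therefore
$$
\sum_{m\le n-x\le N/4}\phi_n\ \ge\ \frac{\delta^2}8\int_{m+1}^{m^2/4}\frac{ds}s\ \ge\ \frac{\delta^2}8\log\frac m8 . \tag{7}
$$
For $\delta=2^{-k}$ and $m=2^{5^k}$, the right side tends to infinity with $k$.

### Step 4. Conclusion

Put $\phi_n=0$ outside the blocks, and let
$$
\Phi_n=\phi_1+\dots+\phi_n,\qquad T_n=M(F_nz^n)\cdots M(F_1z).
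$$
The sequence $\Phi_n$ is unbounded by (7). Its increments tend to zero, because (3) gives $|\sin\phi_n|\le\varepsilon/\rho$. Hence every point of $\mathbb T$ is a limit point of $e^{i\Phi_n}$.

Since $\sum\delta_k=1/64$, (1) and (6) give, for all $n$,
$$
\|T_n-D(-\Phi_n)\|\le e^{13\sum\delta_k}-1<\tfrac14 . \tag{8}
$$
Apply this to the vector $(a_0,b_0)=(\frac54,\frac34)$, whose length is less than $\frac32$. We get
$$
\big|a_n(z)-\tfrac54e^{-i\Phi_n}\big|<\tfrac38,\qquad \big|b_n(z)-\tfrac34e^{i\Phi_n}\big|<\tfrac38 .
$$
Both $1$ and $-1$ are limit points of $e^{i\Phi_n}$. So each of $\operatorname{Re}a_n(z)$ and $\operatorname{Re}b_n(z)$ has upper limit at least $\frac38$ and lower limit at most $-\frac38$. As $z\in\mathbb T$ was arbitrary, Theorem 1 is proved. ∎

## 3. Complements

### 3.1. Logarithmic weights

The proof works for any $\delta_k>0$ and integers $m_k\ge8$ such that
$$
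\sum\delta_k\le\tfrac1{64},\qquad m_{k+1}\ge2m_k,\qquad \delta_k^2\log m_k\to\infty .
$$

**Corollary 2.** *If $0\le W(n)=o(\log n)$, there is a sequence $F$ that satisfies the conclusion of Theorem 1 and has $\sum_{n\ge1} W(n)|F_n|^2<\infty$.*

*Proof.* For $k\ge7$ put $\delta_k=(k/\log m_k)^{1/2}$. Choose the $m_k$ successively, each at least twice the previous one, so large that $\delta_k\le2^{-k}$ and $\delta_k^2\max_{1\le n\le3m_k^2}W(n)\le2^{-k}$. ∎

### 3.2. Only the phase diverges

Let $p=m_k^2$ and $v_k=13\sum_{j\ge k}\delta_j$. For $n\ge p$, (1) and (6) give $T_nT_p^{-1}\approx_{v_k}D(\Phi_p-\Phi_n)$. Since $\|T_p\|\le\frac54$,
$$
\|D(\Phi_n)T_n-D(\Phi_p)T_p\|\le\tfrac54(e^{v_k}-1).
$$
Thus $D(\Phi_n)T_n$ converges uniformly on $\mathbb T$, and so do $|a_n|$, $|b_n|$ and $b_n/\overline{a_n}$. Like Denisov's example, ours does not disprove the weak conjecture, which concerns convergence of $b_n/\overline{a_n}$.

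### 3.3. Orthogonal polynomials

The next statement is [2, Theorem 3.1], which contains Theorems 1.2 and 1.3 of that paper.

**Corollary 3.** *For every $\eta>0$ there is a continuous probability density $w$ on $\mathbb T$, relative to normalized arc length, such that $\|w-1\|_\infty\le\eta$ and the following holds. If $p_n$ are its orthonormal polynomials, then $p_n^*(z)=z^n\overline{p_n(z)}$ diverges at every $z\in\mathbb T$. Moreover, some series $\sum\alpha_np_n(z)$ with $\alpha\in\ell^2$ diverges at every $z\in\mathbb T$.*

*Proof.* Let $\rho_n=\sqrt{1-|F_n|^2}$. We use two classical facts [5, §§1.5, 1.7]. By Verblunsky's theorem, there is a probability measure $\sigma$ whose orthonormal polynomials satisfy $p_0=1$ and
$$
\rho_np_n=zp_{n-1}+\overline{F_n}\,p_{n-1}^*,\qquad \rho_np_n^*=p_{n-1}^*+F_nzp_{n-1}\qquad(n\ge1).
$$
By the Bernstein–Szegő approximation theorem, the measures with densities $|p_n^*|^{-2}$ converge weakly to $\sigma$.

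The recursion says that $(z^{-n}p_n,p_n^*)^{\mathsf T}=T_n(1,1)^{\mathsf T}$. By (8),
$$
|p_n^*-e^{i\Phi_n}|\le\sqrt2\,\big(e^{13\sum\delta_k}-1\big)<\tfrac12 ,
$$
so $p_n^*$ diverges everywhere. By §3.2, $|p_n^*|$ converges uniformly. Hence $\sigma$ has the continuous density $w=\lim|p_n^*|^{-2}$. Discarding finitely many blocks makes $\sum\delta_k$, and therefore $\|w-1\|_\infty$, as small as we wish.

Finally, as in [2], put $R_n=\rho_1\cdots\rho_n$, which has a positive limit. The recursion gives
$$
R_np_n^*=1+z\sum_{j=0}^{n-1}R_jF_{j+1}p_j .
$$
So we may take $\alpha_j=R_jF_{j+1}$. ∎

### 3.4. The real line

For $q\in L^2(\mathbb R)$ supported in $[0,\infty)$ and $\xi\in\mathbb R$, the truncated transform $(a,b)(x,\xi)$ solves
$$
a'=\bar q\,e^{-i\xi x}b,\qquad b'=q\,e^{i\xi x}a,\qquad (a,b)(0)=(1,0).
$$
It satisfies $|a|^2-|b|^2=1$. The following is [2, Theorem 1.4].

**Theorem 4.** *There is such a $q$ for which, for every $\xi\in\mathbb R$, neither $a(x,\xi)$ nor $b(x,\xi)$ has a limit as $x\to\infty$.*

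*Proof.* **The first interval.** On $[0,1]$ take $q=ce^x$ with $c>0$ small. This plays the role of $F_0$. With $\omega=1+i\xi$, integration by parts gives
$$
\omega\, b(1)/c=e^{\omega}a(1)-1-\int_0^1e^{\omega x}a'(x)\,dx .
$$
Here $|a(1)|\ge1$. By Gronwall's inequality, $\int_0^1|a'|=O(c)$ uniformly in $\xi$. So we can fix $c$ such that, for all $\xi$,
$$
|b(1)|\ge\frac c{1+|\xi|},\qquad \|(a(1),b(1))\|\le2 . \tag{9}
$$

**The blocks.** Starting at $x=1$, place blocks $k=k_0,k_0+1,\dots$ end to end, with $\delta,m,N,\varepsilon$ as in Step 2. Block $k$ consists of $2kN$ unit intervals, labelled in order by $-kN<j\le kN$. On it let $q=\varepsilon e^{2i\psi}$, where $\psi$ is continuous and has slope $j/N$ on interval $j$. The block contributes $2k\delta_k^2$ to $\int|q|^2$, so $q\in L^2$.

Put $\tau(x)=\psi(x)+\xi x/2$. Its slope on interval $j$ is $t_j=j/N+\xi/2$. There the vector $D(\tau)(a,b)^{\mathsf T}$ solves a system with constant coefficients. If this interval is $[n-1,n]$, the transfer matrix for $(a,b)$ across it is
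$$
D(-\tau(n))\,\tilde A(t_j)\,D(\tau(n-1)),\qquad \tilde A(t)=\exp\begin{pmatrix}it&\varepsilon\\ \varepsilon&-it\end{pmatrix}.
$$
This replaces (5).

Call $j$ resonant if $|t_j|<2/m$. There are at most $4m$ such $j$. For them put $y_j=\phi_j=0$; iterating Duhamel's formula gives $\tilde A(t_j)\approx_\varepsilon D(t_j)$. For the other $j$, identity (4) holds with $s=t_j$. Exponentiating it gives $\tilde A(t_j)=P(y_j)D(t_j-\phi_j)P(-y_j)$, where
$$
y_j=\operatorname{artanh}\frac{\varepsilon}{t_j},\qquad \kappa_j=\frac1{\cosh y_j},\qquad \phi_j=(1-\kappa_j)t_j=\frac{\varepsilon^2}{(1+\kappa_j)t_j}.
$$

**The cost.** On each side of the resonant indices, the $y_j$ are monotone and of one sign. So their total variation is at most $4\max|y_j|$. As in Step 2, any initial part of the block costs at most
$$
3\max|y_j|+\varepsilon\cdot\#\{\text{resonant }j\}\le7\delta .
$$
If $|\xi|\ge4k$, then $|t_j|\ge|\xi|/4$ for all $j$. No index is resonant, and the cost is at most $24\delta/|\xi|$. In both cases the cost is at most $48k\delta_k/(1+|\xi|)$.

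Let $\Phi_n$ be the sum of the angles $\phi_j$ over the unit intervals in $[1,n]$. Since $\sum k\delta_k<\infty$, we can choose $k_0$, independently of $\xi$, so that the transfer matrix across $[1,n]$ is within $c/(4(1+|\xi|))$ of $D(-\Phi_n)$ for every integer $n\ge1$. By (9) and $|a(1)|\ge|b(1)|$,
$$
|a(n)-e^{-i\Phi_n}a(1)|\le\tfrac12|a(1)|,\qquad |b(n)-e^{i\Phi_n}b(1)|\le\tfrac12|b(1)|. \tag{10}
$$

**The angle.** We have $|\phi_j|\le\varepsilon$, so the increments of $\Phi_n$ tend to zero. For $k\ge1+|\xi|$, the consecutive indices with $2/m\le t_j\le1$ contribute
$$
\sum\phi_j\ge\frac{\delta^2}2\sum\frac1{Nt_j}\ge\frac{\delta^2}2\log\frac{m^2}{2m+1},
$$
which tends to infinity with $k$. Hence $1$ and $-1$ are both limit points of $e^{i\Phi_n}$. Since $a(1)$ and $b(1)$ are nonzero, (10) shows that neither $a(n)$ nor $b(n)$ converges. ∎
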